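\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Boundary blow-up in every domain]{Boundary blow-up for the Brezis--Nirenberg problem in every domain in dimensions $N\geq 10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

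\begin{abstract}
We prove that in every smooth bounded domain $\Om\subset\R^N$, $N\ge10$, the problem
$$-\Delta u=|u|^{\frac4{N-2}}u+\e u\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om$$
has sign-changing solutions of bounded energy in which any prescribed number of bubbles blow up at the boundary as $\e\to0$. No topological, geometric or non-degeneracy condition is imposed on $\Om$. In the ball the result holds for $N\ge8$, and the bubbles cluster at a prescribed boundary point.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the location of blow-up for the Brezis--Nirenberg problem
\begin{equation}\label{BN}\tag{BN}
-\Delta u=|u|^{\frac4{N-2}}u+\e u\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\end{equation}
where $\Om\subset\R^N$ is a smooth bounded domain and $\e>0$ tends to zero.

\medskip
Brezis and Nirenberg \cite{bn} found a positive solution for all small $\e$ when $N\ge4$. For $\e=0$ there is no non-trivial solution if $\Om$ is star-shaped \cite{poho}, and there is a positive one if $\Om$ has non-trivial reduced $\mathbb Z_2$-homology \cite{bc}. By Struwe's theorem \cite{st}, a sequence of solutions of bounded energy with $\e\to0$ splits into a weak limit $u_0$, which solves the problem with $\e=0$, and finitely many rescaled solutions of
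\begin{equation}\label{lim}
-\Delta V=|V|^{\frac4{N-2}}V\quad\text{in }\R^N,\qquad V\in D^{1,2}(\R^N).
\end{equation}
The positive solutions of \eqref{lim} are the \emph{bubbles}
$$U_{\mu,\zeta}(y)=\alpha_N\Big(\frac{\mu}{\mu^2+|y-\zeta|^2}\Big)^{\frac{N-2}2},\qquad\alpha_N=[N(N-2)]^{\frac{N-2}4}.$$

\medskip
The concentration of positive solutions takes place at interior points, determined by the Green function \cite{han,rey,kl}. Sign-changing solutions show many more patterns: peaks at distinct points \cite{mp}, towers of bubbles \cite{iv,pre}, and single peaks modelled on a nodal solution of \eqref{lim} \cite{npw}. In these constructions too the blow-up points are interior. The boundary is much less understood. Cheikh-Ali and Premoselli \cite{cp} single out boundary concentration as the main difficulty in their compactness theory, already at low energy.

\medskip
Vaira \cite{va} discovered that blow-up at the boundary can occur. Musso, Rocci and Vaira \cite{mrv} went on to clusters of the form
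$$u_\e\sim u_0-\sum_{i=1}^kU_{\mu_i,y_i},\qquad y_i\to\xi_0\in\partial\Om,\qquad N\ge7.$$
In both papers $u_0$ is a non-degenerate positive solution for $\e=0$, and $\xi_0$ is a non-degenerate critical point of its normal derivative. The boundary repels a bubble, and it is $u_0$ that pushes it back. In a star-shaped domain there is no such $u_0$, and it is suggested in \cite{mrv} that boundary bubbling requires some condition on $\Om$. The necklace solutions of Sun, Wei and Yang \cite{swy} do approach the boundary of the three-dimensional ball, but their energy tends to infinity.

\medskip
We show that in high dimensions no condition on $\Om$ is required. Fix a non-degenerate sign-changing solution $Q$ of \eqref{lim}. Such solutions exist in every dimension \cite{dmpp,mw}; the definition and a normalization are given in Section \ref{setting}. For $g=(\delta,x,R,\om)\in(0,\infty)\times\R^N\times SO(N)\times\R^N$ set
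\begin{equation}\label{Qg}
Q_g(y)=\frac{\delta^{\frac{N-2}2}}{|y-x|^{N-2}}\,Q\Big(\om+\delta R^T\frac{y-x}{|y-x|^2}\Big).
\end{equation}
This is a solution of \eqref{lim} concentrated at $x$ on the scale $\delta$. Write $PV$ for the solution of $\Delta PV=\Delta V$ in $\Om$, $PV=0$ on $\partial\Om$.

\begin{thm}\label{thm1}
Let $\Om$ be any smooth bounded domain in $\R^N$, $N\ge10$, and let $k\ge1$. For every small $\e>0$, problem \eqref{BN} has a sign-changing solution
$$u_\e=PQ_{g}-\sum_{i=1}^kPU_{\mu_i,y_i}+\phi_\e,\qquad\|\phi_\e\|_{H^1_0(\Om)}\le C\e^{\frac{N+4}{2(N-2)}}.$$
As $\e\to0$, the point $x$ stays in a compact subset of $\Om$, the point $\om$ stays bounded and approaches $\{Q=0\}$, and
$$\delta\asymp\e^{\frac1{N-2}},\qquad\mu_i\asymp\e^{\frac{N-2}{N^2-6N+4}},\qquad\dist(y_i,\partial\Om)\asymp\e^{\frac4{(N-2)(N^2-6N+4)}}.$$
Moreover $|y_i-y_j|/\dist(y_i,\partial\Om)\to\infty$ for $i\ne j$. In particular $u_\e$ is bounded in $H^1_0(\Om)$, its weak limit is zero, and $k$ of its bubbles blow up at $\partial\Om$.
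\end{thm}

\begin{thm}\label{thm2}
Let $\Om$ be the unit ball of $\R^N$, $N\ge8$, let $k\ge1$ and let $\xi_0\in\partial\Om$. Then the conclusion of Theorem \ref{thm1} holds with $x\to0$ and $y_1,\dots,y_k\to\xi_0$.
\end{thm}

The blow-up points in a general domain are located in Theorem \ref{main}.

\medskip
The mechanism is as follows. If $u_0$ is replaced by a background of size $A$, the balance found in \cite{va} places a bubble at a distance $d$ from the boundary with
$$d^{\,N^2-6N+4}\asymp\e^{N-2}A^{-2(N-4)}.$$
An ordinary interior peak has a tail of size $A\asymp\e^{\frac{N-2}{2(N-4)}}$. This gives $d\asymp1$, so such a peak just fails to do the job. If instead $\om$ is close to the nodal set of $Q$, then $Q_g$ decays like a dipole. It feels the boundary less, so it concentrates more slowly, and its tail ends up being \emph{larger}: $A\asymp\e^{\frac N{2(N-2)}}$. Now $d\to0$.

A second difficulty comes from the generality of $\Om$. The dipole sits near the minimum set of a function $\Gamma$ built from the Green function. This set may be degenerate and singular, and the boundary bubbles enter the energy only at the next order. We use that $\Gamma$ is real analytic. The \L ojasiewicz inequality confines the gradient flow to a very thin neighbourhood of the minimum set, and the Borel--Haefliger fundamental class allows us to maximize along it.

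Inverting a nodal solution at one of its zeros is an idea used for \eqref{BN} in dimension three in \cite{swy} and \cite{fmnp}. The reduction around a general non-degenerate $Q$ is close to that of \cite{npw}, where $\om$ is kept away from the nodal set and $\delta\asymp\e^{1/(N-4)}$. That paper also finds its critical point by means of a block in the parameter space.

\medskip
Our results leave two questions open. The dimensions $N\le9$ ($N\le7$ for the ball) are not covered; the restriction comes from \eqref{compare} and we do not claim that it is sharp. Also, in a general domain we obtain a single cluster only when the maximum point in Theorem \ref{main} is unique.

\section{The setting of the problem}\label{setting}

From now on $N\ge8$. Put
$$p=\tfrac{N+2}{N-2}\in(1,2),\qquad a=\tfrac{N-2}2,\qquad\kappa=(N-2)|\mathbb S^{N-1}|,\qquad f(u)=|u|^{p-1}u.$$
We use the product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and its norm $\|\cdot\|$, and write $|\cdot|_s$ for the norm of $L^s(\Om)$. Let $i^*=(-\Delta)^{-1}:L^{\frac{2N}{N+2}}(\Om)\to H^1_0(\Om)$. Solutions of \eqref{BN} are the critical points of the $C^2$ functional
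$$J_\e(u)=\frac12\|u\|^2-\frac1{p+1}\int_\Om|u|^{p+1}-\frac\e2\int_\Om u^2.$$
The \emph{inner} unit normal to $\partial\Om$ is $\nu$. The Green function is written $G(x,y)=|x-y|^{2-N}-H(x,y)$. We set $U=U_{1,0}$, so that $\int U^p=\kappa\alpha_N$.

\medskip
A vector field $X$ on $\R^N$ is conformal if $DX+DX^T=2\theta I$ for some function $\theta$, which is then affine. Set $T_Xv=X\cdot\nabla v+a\theta v$. A solution $V$ of \eqref{lim} is \emph{non-degenerate} if every $Z\in D^{1,2}(\R^N)$ with $-\Delta Z=f'(V)Z$ equals $T_XV$ for some conformal $X$. The bubble $U$ is non-degenerate, and translations and dilations already give its whole kernel \cite{rey}. Musso and Wei \cite{mw} proved that, in each dimension, infinitely many of the sign-changing solutions of \cite{dmpp} are non-degenerate; see also \cite{mmw}.

Fix such a solution $Q$. By elliptic regularity, $Q$ and its Kelvin transforms are of class $C^3$ (see \cite[Lemma 2.1]{npw}). After a Kelvin transform centred at a point where $Q\ne0$, we may assume that $|y|^{N-2}Q(y)$ has a non-zero limit at infinity. Then $\Sigma=\{Q=0\}$ is compact; fix $L$ with $\Sigma\subset\{|\om|<L-1\}$. A change of variables gives
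$$\int_{\R^N}Q_g^2=\delta^2M(\om),\qquad M(\om)=\int_{\R^N}\frac{Q(\om+y)^2}{|y|^4}\,dy,$$
and $M$ is positive and $C^1$. Where $\nabla Q\ne0$ define
$$m(\om)=\tfrac12M(\om)|\nabla Q(\om)|^{-4/N},$$
and set $m=+\infty$ elsewhere. By Hopf's lemma $\nabla Q$ does not vanish identically on $\Sigma$. Hence $m_*=\min_\Sigma m$ is finite and positive. Let $\om_*\in\Sigma$ be a minimum point.

\medskip
We now introduce the function that locates the dipole. For $z=(x,q,b)$ in $\mathcal Z=\Om\times\R\times(\R^N\setminus\{0\})$ let
$$S_z(y)=\frac q{|y-x|^{N-2}}+\frac{b\cdot(y-x)}{|y-x|^N}.$$
Let $h_z$ be the harmonic function in $\Om$ equal to $S_z$ on $\partial\Om$, and let $\cG_z=S_z-h_z$. Define
$$F(z,\xi)=\partial_\nu\cG_z(\xi),\qquad\cH(z)=\int_{\partial\Om}S_z\,\partial_\nu\cG_z,\qquad\Gamma(z)=\tfrac12\cH(z)-m_*|b|^{4/N}.$$

\begin{lem}\label{Gamma}
The function $\Gamma$ is real analytic, $\Gamma_*=\inf\Gamma$ is negative, and $\{\Gamma\le\Gamma_*/2\}$ is a non-empty compact set. If $\M=\{\Gamma=\Gamma_*\}$, then
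$$F_*:=\max_{\M\times\partial\Om}F>0.$$
In the unit ball $\M=\{x=0,\ q=0,\ |b|=b_*\}$ for some $b_*>0$, the Hessian of $\Gamma$ is positive definite in the directions normal to $\M$, and $F(z,\xi)=N\,b\cdot\xi$ for $z\in\M$.
\end{lem}

\begin{proof}
Let $D_z=q+\frac1{N-2}b\cdot\nabla_x$, so that $\cG_z=D_zG(x,\cdot)$. Extend $h_z$ by $S_z$ outside $\Om$. Green's formulas give
\begin{equation}\label{sym}
\int_{\partial\Om}S_z\,\partial_\nu\cG_{z'}=\int_{\R^N}\nabla h_z\cdot\nabla h_{z'}=\kappa D_zD_{z'}H(x,x').
\end{equation}
As $H$ is harmonic on $\Om\times\Om$, the function $\Gamma$ is analytic. Let $\ell=\dist(x,\partial\Om)$. Integrating $|\nabla S_z|^2$ over an exterior ball of radius $c\ell$, tangent at a boundary point nearest to $x$, we get by scaling
$$\cH(z)\ge c\,(q^2\ell^{2-N}+|b|^2\ell^{-N}).$$
Since $4/N<2$, the infimum of $\Gamma$ is finite and negative, and the negative sublevels are compact. Since $\cH(z)>0$, the function $F(z,\cdot)$ is not identically zero. The map $(q,b)\mapsto(-q,-b)$ preserves $\M$ and changes the sign of $F$, so $F_*>0$.

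In the ball $H(x,y)=(1-2x\cdot y+|x|^2|y|^2)^{-a}$, and \eqref{sym} yields
$$\cH(z)=\frac{\kappa}{(1-|x|^2)^{N-2}}\Big(q+\frac{b\cdot x}{1-|x|^2}\Big)^2+\frac{\kappa\,|b|^2}{(N-2)(1-|x|^2)^N}.$$
This gives the claims on $\M$ and on the Hessian. For $z\in\M$ we have $\cG_z(y)=b\cdot y\,(|y|^{-N}-1)$, which gives $F$.
\end{proof}

A boundary bubble will be governed by the following function of $\la,t>0$, of the type introduced in \cite{va}:
$$\psi(\la,t,F)=c_1F\la^at+c_2\Big(\frac\la t\Big)^{N-2}-c_3\la^2,$$
where $c_1=\kappa\alpha_N$, $c_2=2^{1-N}\kappa\alpha_N^2$ and $c_3=\frac12\int U^2$. Put $\psi_*=\psi(\cdot,\cdot,F_*)$. For fixed $\la$ it has a unique, non-degenerate minimum in $t$, with value $C\la^\gamma-c_3\la^2$, where $C>0$ and $\gamma=\frac{N(N-2)}{2(N-1)}>2$. So $\psi_*$ has a non-degenerate minimum point $(\la_*,t_*)$, with value $\psi_0$. Fix a small open disc $D$ centred at $(\la_*,t_*)$ on which $\psi_*$ is uniformly convex.

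\medskip
The scales of the construction are
$$\rho=\e^{\frac1{N-2}},\qquad A=\rho^{\frac N2},\qquad d=\rho^{\frac4{N^2-6N+4}},\qquad\eta=d^N,\qquad\mu=\rho\sqrt\eta.$$
They satisfy
\begin{equation}\label{scales}
\e\rho^2=A^2,\qquad\e\mu^2=A^2\eta,\qquad\mu^a=Ad^{N-1},\qquad A^{p-1}|\log\rho|=o(\rho^2),
\end{equation}
and
\begin{equation}\label{compare}
\rho^2=o(\eta)\quad\text{if }N\ge8,\qquad\qquad\rho=o(\eta)\quad\text{if }N\ge10.
\end{equation}
In particular $\rho^2\le\mu\le\rho$ and $\mu=o(d)$.

To $g=(\delta,x,R,\om)$ we attach $z=z(g)=(x,q,b)$, where
\begin{equation}\label{z}
q=A^{-1}\delta^aQ(\om),\qquad b=A^{-1}\delta^{N/2}R\nabla Q(\om).
\end{equation}
By \eqref{scales} and the definition of $m$,
\begin{equation}\label{mass}
\frac\e2\int_{\R^N}Q_g^2=A^2m(\om)|b|^{4/N}.
\end{equation}
To $(\la_i,t_i,\xi_i)\in D\times\partial\Om$ we attach
$$\mu_i=\la_i\mu,\qquad\nu_i=\nu(\xi_i),\qquad y_i=\xi_i+t_id\,\nu_i,\qquad U_i=U_{\mu_i,y_i}.$$

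Let $F^\#(z)=\max_\xi F(z,\xi)$. For $s>0$, the set $\M\cap\{F^\#>F_*-s\}$ is a non-empty open part of an analytic set, and its dimension is monotone in $s$. Fix $s_0>0$ such that this dimension has the same value $n$ for all $s\in(0,s_0]$. Put
$$\cO=\{z\in\mathcal Z:\ \Gamma(z)<\Gamma_*/2,\ F^\#(z)>F_*-s_0\}.$$
The parameter space is the open manifold $\cP$ of all $\pi=(g,(\la_i,t_i,\xi_i)_{i=1}^k)$ with
\begin{equation}\label{par}
z\in\cO,\quad|\om|<L,\quad m(\om)<m_*+1,\quad(\la_i,t_i)\in D,\quad|\xi_i-\xi_j|>d\ \ (i\ne j).
\end{equation}
The approximate solution is
$$\W=\sum_{j=0}^kPV_j,\qquad V_0=Q_g,\qquad V_i=-U_i\quad(1\le i\le k).$$

\begin{thm}\label{main}
Let $k\ge1$. Assume that $N\ge10$, or that $N\ge8$ and $\Om$ is the unit ball. For every small $\e$ there are $\pi\in\cP$ and $\phi\in H^1_0(\Om)$, with $\|\phi\|\le CA\rho^2$, such that $\W+\phi$ solves \eqref{BN}. As $\e\to0$,
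$$\dist(z,\M)\to0,\qquad F(z,\xi_i)\to F_*,\qquad(\la_i,t_i)\to(\la_*,t_*),\qquad\frac{|\xi_i-\xi_j|}d\to\infty\ \ (i\ne j).$$
\end{thm}

The solution changes sign because $Q$ does. Together with Lemma \ref{est}(i) below, this gives Theorem \ref{thm1}. In the ball, Lemma \ref{Gamma} shows that $x\to0$ and $\xi_i-b/|b|\to0$. A rotation of the solution taking $b/|b|$ to $\xi_0$ then gives Theorem \ref{thm2}.

We prove Theorem \ref{main} by solving a projected problem in Section \ref{red} and choosing the parameters in Section \ref{energy}. All estimates are uniform on $\cP$ as $\e\to0$.

\section{Reduction to a finite dimensional problem}\label{red}

Put $\ell_0=1$ and $\ell_i=d$ for $i\ge1$. Let $B_0=B(x,c_0)$ and $B_i=B(y_i,c_0d)$, with $c_0$ so small that the doubled balls $2B_j$ are disjoint and lie in $\Om$. Set $e_j=\W-V_j$.

\begin{lem}\label{est}
\emph{(i)} We have $\delta\asymp\rho$, $\dist(\om,\Sigma)\le C\rho$ and $m(\om)\ge m_*-C\rho|q|$.

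\emph{(ii)} In $\Om$ we have $|Q_g|\le CA(\rho+|y-x|)^{1-N}$ and $|\nabla Q_g|\le CA(\rho+|y-x|)^{-N}$. On $\overline\Om\setminus\frac12B_0$,
$$Q_g=A(S_z+O(\rho))\ \text{ in }C^3,\qquad PQ_g=A(\cG_z+O(\rho))\ \text{ in }C^2.$$

\emph{(iii)} For $0\le j\le k$ we have $|V_j|_1\le CA$ and $|V_j-PV_j|_\infty\le CA\ell_j$. On $\R^N\setminus\frac12B_j$ we have $|V_j|\le CA\ell_j(1+|y|)^{2-N}$ and $|\nabla V_j|\le CA$. In $B_j$ we have $|\nabla^le_j|\le CA\ell_j^{1-l}$ for $l=0,1,2$.

\emph{(iv)} Let $1\le i,j\le k$, $j\ne i$, and $y=y_i+dy'$. In $C^1(\{|y'|\le c_0\})$,
\begin{align*}
PQ_g(y)&=Ad\,\big[(t_i+y'\cdot\nu_i)F(z,\xi_i)+o(1)\big],\\
(U_i-PU_i)(y)&=Ad\,\big[\alpha_N\la_i^a|y'+2t_i\nu_i|^{2-N}+o(1)\big],\\
PU_j(y)&=Ad\,\big[\alpha_N\la_j^a\,d^{N-2}G(y_j,y)+o(1)\big].
\end{align*}
\end{lem}

\begin{proof}
By \eqref{par}, $|\nabla Q(\om)|\asymp1$ and $|b|\asymp1$. So \eqref{z} gives $\delta\asymp\rho$ and $|Q(\om)|\le C\rho|q|$. Moving from $\om$ in the direction $\pm\nabla Q(\om)$ we reach $\Sigma$ within a distance $C\rho|q|$. This proves (i).

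For $|y-x|\le\delta$ the bounds in (ii) follow by scaling. For $|y-x|\ge\delta$ they follow, as does the expansion of $Q_g$, by inserting the Taylor expansion of $Q$ at $\om$ into \eqref{Qg}. Schauder estimates then give $Q_g-PQ_g=A(h_z+O(\rho))$ in $C^2(\overline\Om)$.

Let $y_i^*=\xi_i-t_id\,\nu_i$. For $y\in\partial\Om$,
$$|y-y_i^*|^2-|y-y_i|^2=4t_id\,(y-\xi_i)\cdot\nu_i=O(d\,|y-\xi_i|^2).$$
Hence the maximum principle gives, uniformly in $\Om$,
\begin{equation}\label{refl}
H(y_i,\cdot)=\frac{1+O(d)}{|\cdot-y_i^*|^{N-2}},\qquad U_i-PU_i=\Big(1+O\Big(\frac{\mu^2}{d^2}\Big)\Big)\alpha_N\mu_i^aH(y_i,\cdot).
\end{equation}
Parts (iii) and (iv) follow from (ii), \eqref{refl}, the formula for $U_i$, the relation $\mu^a=Ad^{N-1}$ and interior estimates for harmonic functions.
\end{proof}

The interaction of two boundary bubbles is measured by
$$I_{ij}=\kappa\alpha_N^2(\la_i\la_j)^a\,d^{N-2}G(y_i,y_j)>0.$$
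By \eqref{refl} and $G(x,y)\le|x-y|^{2-N}$, along any sequence with $\e\to0$,
\begin{equation}\label{Iij}
I_{ij}\to0\quad\Longleftrightarrow\quad|\xi_i-\xi_j|/d\to\infty.
\end{equation}

Let $K_j$ be the kernel of $-\Delta-f'(V_j)$ in $D^{1,2}(\R^N)$. We give it the orthonormal basis obtained by transporting a fixed basis of the kernel at $Q$, or at $U$, by the conformal map that defines $V_j$. Denote all these basis functions by $Z_l$; they are $C^1$ functions of $\pi$. Let $K=\sum_jPK_j$. Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections of $H^1_0(\Om)$ onto $K$ and $K^\perp$, and put $\mathcal L\phi=\phi-i^*(f'(\W)\phi)$.

\begin{prop}\label{linear}
For small $\e$, the operator $\Pi^\perp\mathcal L$ is invertible on $K^\perp$, with uniformly bounded inverse. Moreover $\langle PZ_l,PZ_{l'}\rangle=\delta_{ll'}+o(1)$.
\end{prop}

\begin{proof}
Take a sequence with $\e\to0$, along which we may assume that $R$ and $\om$ converge. Rescale around the centre of $V_j$ by the scale of $V_j$. Then $B_j$ exhausts $\R^N$, and $V_j$ converges to a non-degenerate solution $\overline V_j$ of \eqref{lim}. The basis of $K_j$ converges to a basis of the kernel at $\overline V_j$. As the balls $B_j$ are disjoint, we get $PZ_l-Z_l\to0$ in $D^{1,2}(\R^N)$, the almost orthonormality, and
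$$f'(\W)=\sum_jf'(V_j)+o(1)\quad\text{in }L^{N/2}(\Om).$$
It follows that $\mathcal LPZ_l\to0$. Since $\mathcal L$ is symmetric, $\|\Pi\mathcal L\|\to0$.

Suppose that $\phi\in K^\perp$, $\|\phi\|=1$ and $\Pi^\perp\mathcal L\phi\to0$. Then $\mathcal L\phi\to0$. Any weak limit of $\phi$ in the $j$-th rescaling lies in the kernel at $\overline V_j$ and is orthogonal to it, so it vanishes. Thus $\int f'(V_j)\phi^2\to0$ for each $j$, and $1=\int f'(\W)\phi^2+o(1)=o(1)$, which is absurd. The Fredholm alternative completes the proof.
\end{proof}

The error of the approximation is
$$\cR=f(\W)-\sum_jf(V_j)+\e\W,\qquad\text{so that}\qquad J_\e'(\W)[v]=-\int_\Om\cR v.$$

\begin{prop}\label{error}
We have $|\cR|_{\frac{2N}{N+2}}\le CA\rho^2$, and
\begin{equation}\label{Rloc}
\cR=f'(V_j)e_j+\e V_j+O(A^p)\quad\text{in }B_j,\qquad0\le j\le k.
\end{equation}
\end{prop}

\begin{proof}
Since $p<2$, we have $|f(u+v)-f(u)-f'(u)v|\le C|v|^p$. With Lemma \ref{est}(iii) and $\e\le A^{p-1}$ this gives \eqref{Rloc}, and also $\cR=O(A^p)$ outside the balls. Next,
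$$|f'(V_0)e_0|\le CA^p|y-x|^{-\frac{4(N-1)}{N-2}}\ \text{ in }B_0,\qquad|f'(V_i)e_i|\le CA\mu^2|y-y_i|^{-4}\ \text{ in }B_i.$$
Both singularities lie in $L^{\frac{2N}{N+2}}(\Om)$ because $N\ge8$. Finally $\e|V_j|_{\frac{2N}{N+2}}\le C\e\rho^2=CA^2$ by scaling. Each of $A^p$, $A\mu^2$ and $A^2$ is at most $A\rho^2$.
\end{proof}

\begin{prop}\label{fixed}
For small $\e$ there is a $C^1$ map $\pi\in\cP\mapsto\phi\in H^1_0(\Om)$ such that $\phi\in K^\perp$, $w:=\nabla J_\e(\W+\phi)\in K$, and
$$\|\phi\|+\|w\|\le CA\rho^2.$$
\end{prop}

\begin{proof}
The equation to be solved is
$$\Pi^\perp\mathcal L\phi=\Pi^\perp i^*\big[\cR+f(\W+\phi)-f(\W)-f'(\W)\phi+\e\phi\big].$$
As $f'$ is H\"older continuous with exponent $p-1$, the right-hand side has Lipschitz constant $C(r^{p-1}+\e)$ on $\{\|\phi\|\le r\}$. By Propositions \ref{linear} and \ref{error}, the contraction principle applies with $r$ a large multiple of $A\rho^2$. The implicit function theorem gives the $C^1$ dependence. The bound on $w$ follows because $J_\e''$ is bounded on bounded sets.
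\end{proof}

\section{The reduced energy}\label{energy}

Let $E_0=\frac1N\int_{\R^N}\big(|Q|^{p+1}+kU^{p+1}\big)$ and define on $\cP$
$$\E(\pi)=A^{-2}\big(J_\e(\W+\phi)-E_0\big).$$
Put $\sigma=\rho(|x|+|q|)$ if $\Om$ is the unit ball, and $\sigma=\rho$ otherwise.

\begin{prop}\label{C0}
We have
$$\E=\Gamma(z)-(m(\om)-m_*)|b|^{4/N}+\eta\Big[\sum_i\psi(\la_i,t_i,F(z,\xi_i))-\sum_{i<j}I_{ij}\Big]+O(\sigma)+o(\eta).$$
\end{prop}

\begin{proof}
By Propositions \ref{error} and \ref{fixed}, $J_\e(\W+\phi)=J_\e(\W)+O(A^2\rho^4)$. Lemma \ref{est}(iii) and the bound $\int_\Om|V_j|^{p-1}\le C\rho^2$ give
\begin{align*}
\|\W\|^2=\sum_j\int_\Om f(V_j)\W&=\sum_j\Big(\int_{\R^N}|V_j|^{p+1}+\int_{B_j}f(V_j)e_j\Big)+O(A^{p+1}),\\
\int_\Om|\W|^{p+1}&=\sum_j\Big(\int_{\R^N}|V_j|^{p+1}+(p+1)\int_{B_j}f(V_j)e_j\Big)+O(A^2\rho^2),\\
\int_\Om\W^2&=\sum_j\int_{\R^N}V_j^2+O(A^2).
\end{align*}
Using \eqref{scales} and \eqref{mass} we obtain
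\begin{equation}\label{J}
J_\e(\W)=E_0-\frac12\sum_{j=0}^k\int_{B_j}f(V_j)e_j-A^2m(\om)|b|^{4/N}-A^2\eta\,c_3\sum_i\la_i^2+O(A^2\rho^2).
\end{equation}

In the term $j=0$ we may replace $B_0$ by $\Om$ at the cost $O(A^{p+1})$. Since $-e_0=(Q_g-PQ_g)+\sum_iPU_i$, Green's formula gives
$$-\int_{B_0}f(V_0)e_0=\int_{\partial\Om}Q_g\,\partial_\nu PQ_g+\sum_i\int_{B_i}U_i^p\,PQ_g+O(A^{p+1}).$$
By Lemma \ref{est}(ii), the boundary integral equals $A^2(\cH(z)+O(\rho))$. For $i\ge1$,
$$-\int_{B_i}f(V_i)e_i=\int_{B_i}U_i^p\Big(PQ_g+(U_i-PU_i)-\sum_{j\ne0,i}PU_j\Big).$$
The function $U_i^p$ has mass $\kappa\alpha_N\la_i^aAd^{N-1}$ and concentrates at $y_i$ on the scale $\mu=o(d)$. By Lemma \ref{est}(iv), its integrals over $B_i$ against $PQ_g$, $U_i-PU_i$ and $PU_j$ are respectively $A^2\eta$ times
$$c_1\la_i^at_iF(z,\xi_i)+o(1),\qquad2c_2(\la_i/t_i)^{N-2}+o(1),\qquad I_{ij}+o(1).$$
Inserting these in \eqref{J} and using $\rho^2=o(\eta)$ proves the claim with $\sigma=\rho$.

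In the ball we keep one more Taylor term in \eqref{Qg}. Near $\partial\Om$,
$$Q_g=A\big(S_z+\rho T+O(\rho^2)\big)\ \text{ in }C^2,\qquad T(y)=\frac{(y-x)^T\,\mathsf B\,(y-x)}{|y-x|^{N+2}},$$
with $\mathsf B$ a bounded symmetric matrix. We may take $\mathsf B$ trace-free, because $\Delta Q(\om)=-f(Q(\om))=O(\rho)$. The coefficient of $A^2\rho$ in the boundary integral is bilinear in $S_z$ and $T$, and smooth in $x$. It vanishes at $x=0$, since spherical harmonics of degree two are orthogonal to those of degree at most one. So $O(\rho)$ improves to $O(\rho|x|+\rho^2)$.
\end{proof}

We need derivatives of $\E$ only in certain directions. A dot denotes differentiation along a tangent vector $v$ of $\cP$. We say that $v$ is \emph{of type $0$} if it moves only $g$, with
$$|\dot x|+|\dot R|+\delta^{-1}(|\dot\delta|+|\dot\om|)\le C.$$
We say that $v$ is \emph{of type $i\ge1$} if it moves only $(\la_i,t_i)$, with bounded speed.

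If $v$ is of type $j$, then $\dot\W=P\dot V_j$ and $\dot V_j=T_XV_j$ for a conformal field $X$ with $|X|\le C\ell_j$ and $|DX|+|D^2X|\le C$ on $B_j$. As in Lemma \ref{est},
\begin{equation}\label{dot}
|\dot V_j|\le CA\ell_j(1+|y|)^{2-N},\quad|\nabla\dot V_j|\le CA\quad\text{outside }\tfrac12B_j,\qquad|\dot V_j|_1\le CA|\log\rho|.
\end{equation}
Write $w=\sum_l\beta_lPZ_l$. Differentiating $\langle PZ_l,\phi\rangle=0$ we get, for any $v$,
\begin{equation}\label{dE}
A^2\dot\E=\langle w,\dot\W\rangle-\sum_l\beta_l\langle P\dot Z_l,\phi\rangle.
\end{equation}

Because $\W$ changes sign and $p<2$, a Taylor expansion in $\phi$ is too crude to estimate \eqref{dE}. We use a local Pohozaev identity instead.

\begin{lem}\label{poho}
If $v$ is of type $j$, then
$$A^2\dot\E=-\int_{B_j}f'(V_j)\dot V_j\,e_j-\e\int_{\R^N}V_j\dot V_j+O(A^2\rho^2).$$
\end{lem}

\begin{proof}
Let $u=\W+\phi$, which is $C^2$ in $\Om$ by elliptic regularity. Take $\chi\in C_c^\infty(B_j)$ with $\chi=1$ on $\frac12B_j$ and $|\nabla\chi|\le C/\ell_j$. For a $C^2$ function $h$ put
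$$\mathcal Q(h)=\int(-\Delta h-f(h)-\e h)\,\chi T_Xh.$$

By \eqref{dot} and Lemma \ref{est}(iii), the function
$$\dot\W-\chi T_X\W=P\big((1-\chi)\dot V_j\big)-\chi T_Xe_j$$
has norm $O(A)$. By scaling, $\|\dot Z_l\|+|\Delta Z_l|_2\le C/\mu\le C\rho^{-2}$. Hence the sum in \eqref{dE} is $O(A^2\rho^2)$, and
$$|\langle w,\chi T_X\phi\rangle|\le C|\Delta w|_2\|\phi\|\le CA^2\rho^2.$$
Since $\|w\|$ and $\|J_\e'(\W)\|$ are $O(A\rho^2)$, we conclude that
\begin{equation}\label{QQ}
A^2\dot\E=\mathcal Q(u)+O(A^2\rho^2),\qquad J_\e'(\W)[\dot\W]=\mathcal Q(\W)+O(A^2\rho^2).
\end{equation}

As $X$ is conformal, $(\Delta h+f(h)+\e h)\,T_Xh=\dv Y(h)-\e\theta h^2$, where
$$Y(h)=T_Xh\,\nabla h-\frac a2h^2\nabla\theta+\Big(\frac{|h|^{p+1}}{p+1}+\frac\e2h^2-\frac12|\nabla h|^2\Big)X.$$
Therefore
$$\mathcal Q(h)=\int\nabla\chi\cdot Y(h)+\e\int\chi\theta h^2.$$
The first integral involves only the annulus $B_j\setminus\frac12B_j$. There $\nabla\W$ and $\W/\ell_j$ are $O(A)$, while $\nabla\phi$ and $\phi/\ell_j$ have $L^2$ norm at most $C\|\phi\|$. Also $\e|\W|_{\frac{2N}{N+2}}\le CA$. Thus
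$$|\mathcal Q(u)-\mathcal Q(\W)|\le CA\|\phi\|\le CA^2\rho^2,$$
and \eqref{QQ} gives $A^2\dot\E=-\int_\Om\cR\,P\dot V_j+O(A^2\rho^2)$.

By \eqref{dot} and the maximum principle, $P\dot V_j=\dot V_j\mathbf 1_{B_j}+O(A)$. The claim now follows from $|\cR|_1\le CA\rho^2$, \eqref{Rloc}, \eqref{dot} and the last relation in \eqref{scales}.
\end{proof}

\begin{prop}\label{C1}
\emph{(i)} For each unit vector $\zeta\in\R^{2N+1}$ there is a vector of type $0$ with $\dot z=\zeta+O(\rho)$ and
$$\dot\E=\nabla\Gamma(z)\cdot\zeta+O\big(\rho+\eta+|m(\om)-m_*|\big).$$
\emph{(ii)} For a vector of type $i\ge1$,
$$\eta^{-1}\dot\E=\nabla_{\la,t}\psi(\la_i,t_i,F(z,\xi_i))\cdot(\dot\la_i,\dot t_i)+O\Big(\sum_{j\ne i}I_{ij}\Big)+o(1).$$
\end{prop}

\begin{proof}
(i) Write $\dot\om=\delta R^Te$ with $e\in\R^N$. By \eqref{z},
$$\dot q=a\frac{\dot\delta}\delta q+b\cdot e,\qquad\dot b=\frac N2\frac{\dot\delta}\delta b+\dot RR^Tb+O(\rho|e|).$$
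As $|b|\asymp1$, bounded choices of $\dot x$, $\dot\delta/\delta$, $\dot R$ and $e$ give $\dot z=\zeta+O(\rho)$. Differentiating the Taylor expansion of \eqref{Qg} gives $\dot Q_g=A(\dot S_z+O(\rho))$ in $C^2$ near $\partial\Om$. Hence $P\dot Q_g=A(\dot\cG_z+O(\rho))$ in $C^1$ there.

Since $f'(Q_g)\dot Q_g=-\Delta P\dot Q_g$, Green's formula gives, as in Proposition \ref{C0},
$$-\int_{B_0}f'(Q_g)\dot Q_g\,e_0=\int_{\partial\Om}Q_g\,\partial_\nu P\dot Q_g+\sum_i\int_{B_i}U_i^p\,P\dot Q_g+O(A^2\rho^2).$$
By the symmetry in \eqref{sym}, the boundary integral is $A^2(\frac12\nabla\cH(z)\cdot\zeta+O(\rho))$. The sum is $O(A^2\eta)$, because $P\dot Q_g=O(Ad)$ in $B_i$. By \eqref{mass} and $\dot\om=O(\rho)$,
$$\e\int_{\R^N}Q_g\dot Q_g=A^2\big(m(\om)\,\nabla_z|b|^{4/N}\cdot\zeta+O(\rho)\big).$$
Lemma \ref{poho} now gives (i).

(ii) Expand $e_i$ to first order at $y_i$, using $|\nabla^2e_i|\le CA/d$ and $\mu=o(d)$. This gives
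$$-\int_{B_i}f'(V_i)\dot V_i\,e_i=\kappa\alpha_N\mu_i^a\Big(a\frac{\dot\la_i}{\la_i}\,e_i(y_i)+\dot t_i\,d\,\nu_i\cdot\nabla e_i(y_i)\Big)+o(A^2\eta).$$
We insert Lemma \ref{est}(iv). The terms $PQ_g$ and $U_i-PU_i$ of $e_i$ produce $A^2\eta$ times the derivatives of the first two terms of $\psi$. The term $PU_j$ contributes $O(A^2\eta I_{ij})+o(A^2\eta)$, because $G(y_j,\cdot)$ is positive and harmonic in $2B_i$. Finally $\e\int U_i\dot U_i=2A^2\eta\,c_3\la_i\dot\la_i$. We conclude by Lemma \ref{poho} and $\rho^2=o(\eta)$.
\end{proof}

\begin{prop}\label{natural}
If $\e$ is small and $\pi$ is a critical point of $\E$, then $\W+\phi$ solves \eqref{BN}.
\end{prop}

\begin{proof}
Write $w=\sum_jPw_j$ with $w_j\in K_j$ and $\|w_j\|\le C\|w\|$. The maps $y\mapsto\om+\delta R^T(y-x)/|y-x|^2$ form an open subset of the M\"obius group, on which $g$ is a smooth parametrization. The triple $(\la_i,t_i,\xi_i)$ parametrizes an open set of pairs $(\mu_i,y_i)$. By non-degeneracy there is therefore a tangent vector with $\dot V_j=w_j$ for all $j$. By conformal invariance it can be chosen with $\|\dot Z_l\|\le C\|w\|$. Then \eqref{dE} gives $0=\|w\|^2(1+O(\|\phi\|))$, so $w=0$.
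\end{proof}

The last step uses two classical facts of real analytic geometry.

The first is \L ojasiewicz's gradient inequality \cite{loj}. Since $\M$ is compact, it provides $c>0$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{loj}
|\nabla\Gamma|\ge c\,(\Gamma-\Gamma_*)^\vartheta\quad\text{near }\M.
\end{equation}
In the ball we can take $\vartheta=\frac12$, by Lemma \ref{Gamma}.

The second is the theorem of Borel and Haefliger \cite{bh} that a real analytic set of dimension $n$ has a fundamental class in its $n$-th Borel--Moore homology with $\mathbb Z_2$ coefficients. Intersection numbers modulo $2$ with such a set are therefore homotopy invariant. We use this in the following form.

\begin{lem}\label{BH}
Let $\M'$ be a closed real analytic subset of dimension $n$ of an open set $\mathcal Y$ of a Euclidean space. Let $\mathbb D\subset\mathcal Y$ be a closed disc of codimension $n$ that meets $\M'$ only at one interior point. Assume that $\M'$ is an $n$-dimensional manifold near that point, transversal to $\mathbb D$. If a homotopy of $\mathbb D$ in $\mathcal Y$ keeps $\partial\mathbb D$ away from $\M'$, then the final image of $\mathbb D$ meets $\M'$.
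\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
We fix a small $\tau>0$ and then take $\e$ small depending on $\tau$. The constants $c$ and $C$ do not depend on $\tau$. Define on $\cP$
$$r_0=\frac{\Gamma(z)-\Gamma_*}\eta,\qquad r_i=\psi_*(\la_i,t_i)-\psi_0,\qquad\widehat\E=\frac{\E-\Gamma_*}\eta-k\psi_0.$$
Note that all $r_j\ge0$. With $C_0=kc_1\sup_D\la^at$, put
$$\cB=\{\pi\in\cP:\ r_j\le\tau\text{ for }0\le j\le k\},\qquad\cK=\cB\cap\{\widehat\E\ge-4C_0\tau\}.$$
We show that $\cK$ contains a critical point of $\E$.

\smallskip
\emph{Step 1. The set $\cK$ is compact.}
On $\cB$ we have $\dist(z,\M)=o(1)$, so $F(z,\xi_i)\le F_*+o(1)$. We also have $\sigma=o(\eta)$ on $\cB$. For $N\ge10$ this is \eqref{compare}. In the ball it follows from \eqref{compare} and $|x|+|q|\le C\sqrt\eta$. Thus, on $\cB$, Proposition \ref{C0} reads
\begin{equation}\label{hat}
\widehat\E=\sum_{j=0}^kr_j-\frac{m(\om)-m_*}\eta|b|^{4/N}-\sum_ic_1\la_i^at_i\big(F_*-F(z,\xi_i)\big)-\sum_{i<j}I_{ij}+o(1).
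\end{equation}
By Lemma \ref{est}(i), $m(\om)-m_*\ge-C\sigma$. So each of the subtracted terms is at least $-o(1)$. It follows that on $\cK$
\begin{equation}\label{onK}
|m(\om)-m_*|\le C\tau\eta,\qquad|F(z,\xi_i)-F_*|\le C\tau,\qquad I_{ij}\le C\tau.
\end{equation}
For small $\tau$ this gives $F^\#(z)\ge F_*-s_0/2$ and, by \eqref{Iij}, $|\xi_i-\xi_j|\ge2d$. Together with the definition of $\cB$ and Lemma \ref{est}(i), it shows that all conditions in \eqref{par} hold on $\cK$ with room to spare. Hence $\cK$ is a compact subset of $\cP$.

\smallskip
\emph{Step 2. Descent directions that enter $\cB$.}
Let $\pi\in\cK$. Suppose first that $r_0=\tau$. By \eqref{loj}, $|\nabla\Gamma(z)|\ge c(\tau\eta)^\vartheta$. This is much larger than $\rho+\eta$, in both cases of the theorem. Apply Proposition \ref{C1}(i) with $\zeta=-\nabla\Gamma/|\nabla\Gamma|$ and use \eqref{onK}. We get a vector $v_0$ along which $\E$ and $r_0$ have negative derivatives, and the other $r_j$ have derivative zero.

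Suppose next that $r_i=\tau$ for some $i\ge1$. Then $|\nabla\psi_*(\la_i,t_i)|\ge c\sqrt\tau$. Let $v_i$ move $(\la_i,t_i)$ with unit speed in the direction $-\nabla\psi_*$. By Proposition \ref{C1}(ii) and \eqref{onK},
$$\eta^{-1}\dot\E\le-c\sqrt\tau+C\tau+o(1)<0.$$
Along $v_i$ the derivative of $r_i$ is negative and those of the other $r_j$ vanish.

Adding the vectors $v_j$ over the indices with $r_j=\tau$, we obtain a vector along which $\E$ and all those $r_j$ have negative derivatives.

\smallskip
\emph{Step 3. A deformation.}
Assume that $\cK$ contains no critical point. Then a vector with the property just stated exists at every point of $\cK$, including those where all $r_j<\tau$. A finite partition of unity yields a smooth, compactly supported vector field on $\cP$ along which
$$\dot\E\le0\ \text{ on }\cP,\qquad\dot\E<0\ \text{ on }\cK,\qquad\dot r_j\le0\ \text{ near }\{r_j=\tau\}.$$
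Its flow $\Phi_s$ maps $\cB$ into itself for $s\ge0$. As $\cK$ is compact, there is $T>0$ such that
\begin{equation}\label{down}
\Phi_T(\cB)\subset\cB\cap\{\widehat\E<-4C_0\tau\}.
\end{equation}

\smallskip
\emph{Step 4. A transversal disc.}
Let
$$\mathcal Y=\cO\times D^k,\qquad\M'=(\M\cap\cO)\times\{(\la_*,t_*)\}^k.$$
Let $\Lambda:\cP\to\mathcal Y$ be the map $\pi\mapsto(z,(\la_i,t_i)_i)$. The set $\M'$ is closed and analytic in $\mathcal Y$, of dimension $n$, and $\Lambda^{-1}(\M')\subset\cB$.

By the choice of $s_0$, there is $z^*\in\M$ with $F^\#(z^*)>F_*-\tau$ near which $\M$ is a manifold of dimension $n$. Choose distinct points $\xi_1^*,\dots,\xi_k^*\in\partial\Om$ with $F(z^*,\xi_i^*)>F_*-\tau$. Let $\mathbb D_0\subset\cO$ be a closed disc centred at $z^*$ in the normal space to $\M$. We take it so small that it meets $\M$ only at $z^*$ and that $F(z,\xi_i^*)>F_*-2\tau$ on it. These choices do not depend on $\e$. Put
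$$\mathbb D=\mathbb D_0\times\{(\la,t)\in D:\ \psi_*(\la,t)-\psi_0\le2\tau\}^k.$$

We lift $\mathbb D$ to $\cP$. Given $z=(x,q,b)\in\mathbb D_0$, solve
$$Q(\om)|\nabla Q(\om)|^{\frac2N-1}=\rho\,q\,|b|^{\frac2N-1}$$
for $\om$ near $\om_*$ on the line $\om_*+\R\nabla Q(\om_*)$. The left-hand side vanishes at $\om_*$ and has non-zero derivative there along this line. So the solution is continuous in $z$, and $|\om-\om_*|\le C\rho|q|$. Set $\delta=\rho(|b|/|\nabla Q(\om)|)^{2/N}$. Since $\mathbb D_0$ is contractible, we can choose $R\in SO(N)$ continuously so that $R\nabla Q(\om)$ is a positive multiple of $b$. Then \eqref{z} holds. Taking $\xi_i=\xi_i^*$, we obtain a continuous map $\iota:\mathbb D\to\cP$ with $\Lambda\circ\iota=\mathrm{id}$.

For small $\e$ the set $\iota(\partial\mathbb D)$ does not meet $\cB$. On $\iota(\mathbb D)\cap\cB$ we have $|m(\om)-m_*|\le C\sigma=o(\eta)$ and $I_{ij}=o(1)$. Hence \eqref{hat} gives
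\begin{equation}\label{up}
\widehat\E\ge-3C_0\tau\quad\text{on }\iota(\mathbb D)\cap\cB.
\end{equation}

\smallskip
\emph{Step 5. Conclusion.}
Consider the homotopy $\Lambda\circ\Phi_{-s}\circ\iota$, $0\le s\le T$. The complement of $\cB$ is invariant under the backward flow, so this homotopy keeps $\partial\mathbb D$ away from $\M'$. By Lemma \ref{BH} there is $\pi\in\iota(\mathbb D)$ with $\Phi_{-T}(\pi)\in\Lambda^{-1}(\M')\subset\cB$. By \eqref{down}, $\pi\in\cB$ and $\widehat\E(\pi)<-4C_0\tau$. This contradicts \eqref{up}.

So $\cK$ contains a critical point of $\E$, and Proposition \ref{natural} turns it into a solution of \eqref{BN}. This holds for every small $\tau$ and all $\e<\e(\tau)$, so we may let $\tau\to0$ slowly as $\e\to0$. The limits in the statement then follow from the definition of $\cB$, \eqref{onK} and \eqref{Iij}.
\end{proof}

\end{document}
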